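\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ald}{\mathcal A_{ld}}

\begin{document}
\title[Disjoint frequent hypercyclicity for arbitrary symbols]{Disjoint frequent hypercyclicity of composition operators with arbitrary symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $N$-tuples of holomorphic self-maps of the disc whose composition operators are disjointly frequently hypercyclic on $H(\DD)$. Nothing is assumed on the symbols. On the Hardy space and on weighted Bergman spaces, we obtain a characterization for a large class of nonsmooth symbols, and we settle on $H^2(\DD)$ the case of any number of linear fractional maps. The common tool is a selection theorem for sets with positive lower density.
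\end{abstract}
\maketitle

\section{Introduction}

Frequent hypercyclicity \cite{BG} asks that an orbit spend a positive proportion of time in every nonempty open set. Disjoint hypercyclicity \cite{Ber,BP} asks that a single vector have independent orbits under several operators. The two requirements were combined in \cite{MMP,MP}.

\begin{definition}
Operators $T_1,\dots,T_N$ on a separable $F$-space $X$ are {\bf disjointly frequently hypercyclic} if some $x\in X$ has the property that $\{n:\ (T_1^nx,\dots,T_N^nx)\in U\}$ has positive lower density for every nonempty open set $U\subset X^N$.
\end{definition}

We study this property for the operators $C_\varphi f=f\circ\varphi$, where $\varphi$ is a (holomorphic) self-map of the unit disc $\DD$. Bayart \cite[Theorems 1.2 and 1.3]{Ba} solved the problem for \emph{pairs} of symbols in two situations.
\begin{itemize}
\item On $H^2(\DD)$, he considers two distinct linear fractional maps. Each must be hyperbolic or a parabolic automorphism. If their attractive fixed points coincide, one must further exclude two hyperbolic maps with the same derivative at that point, and a hyperbolic automorphism paired with a parabolic map. These conditions are also sufficient.
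\item On $H(\DD)$, he considers two univalent maps which are \emph{regular} at their Denjoy--Wolff points. This requires an expansion of order $1+\veps$ for a hyperbolic map, and of order $3+\veps$ with nonzero second derivative for a parabolic map. Distinct Denjoy--Wolff points always give a disjointly frequently hypercyclic pair. If both points are equal to $1$, the good pairs are: two hyperbolic maps with different derivatives at $1$; two parabolic maps with different $(\varphi''(1),\varphi^{(3)}(1))$; a hyperbolic map and a parabolic map with $\varphi''(1)\in\ii\RR$.
\end{itemize}
He also gave sufficient conditions on $H(\DD)$ which need no regularity, and showed that the second characterization fails without it. Later work concerns other operators \cite{BGMM}, or disjoint universality without frequency in the ball of $H^\infty$ \cite{MPS}, where a condition on the hyperbolic distance between the orbits also appears. To our knowledge, the two theorems above had not been improved.

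Our first result removes every hypothesis on $H(\DD)$. Let $\rho$ be the hyperbolic distance. Given self-maps $\varphi_1,\dots,\varphi_N$, put
$$z_{i,n}=\varphi_i^n(0),\qquad s_{i,n}=\rho(z_{i,n},z_{i,n+1}).$$
The sequence $(s_{i,n})_n$ is nonincreasing. A map $\varphi_i$ without fixed point has {\bf positive step} or {\bf zero step} according as its limit is positive or zero. Hyperbolic maps have positive step, and parabolic maps may be of either kind.

\begin{theorem}\label{thm:hol}
Let $\varphi_1,\dots,\varphi_N$ be self-maps of $\DD$. Then $C_{\varphi_1},\dots,C_{\varphi_N}$ are disjointly frequently hypercyclic on $H(\DD)$ if and only if the maps are univalent, have no fixed point in $\DD$ and, for every $R>0$, the set $G(R)$ of integers $n$ satisfying the following two conditions has positive lower density:
\begin{enumerate}[(G1)]
\item $\rho(z_{i,n},z_{j,n})\geq Rs_{i,n}$ whenever $i\neq j$;
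\item $\rho(z_{i,n},z_{j,m})\geq R$ whenever $\varphi_i$ has positive step, $\varphi_j$ has zero step and $m\geq1$ satisfies $ms_{j,m}\leq R$.
\end{enumerate}
\end{theorem}

Two features of the regular case disappear in general. Three operators may be disjointly frequently hypercyclic in pairs without being so together (Example \ref{ex:three}). Moreover, a hyperbolic map and a parabolic map may form a good pair although both orbits run along the same radius (Example \ref{ex:radial}). The obstruction in (G2) comes from the slowness of an orbit, and not from its nontangential approach.

We next let $X$ be the Hardy space $H^2(\DD)$ or a weighted Bergman space $A^2_\beta(\DD)$, $\beta>-1$. Let $\CC_0$ be the right half-plane. A univalent map $\varphi$ with positive step and Denjoy--Wolff point $\alpha\in\TT$ has a model \cite{Co,Po}: there is a univalent $\sigma:\DD\to\CC_0$ with $\sigma\circ\varphi=\tau\circ\sigma$, where $\tau(w)=w/\varphi'(\alpha)$ if $\varphi$ is hyperbolic and $\tau(w)=w\pm\ii$ if $\varphi$ is parabolic. We call such a map {\bf admissible} if $\sigma$ can be chosen so that $\{F\circ\sigma:\ F\in H^\infty(\CC_0)\}$ is dense in $X$. This is the kind of hypothesis under which Bourdon and Shapiro \cite{BS} transfer hypercyclicity from the model. By Walsh's theorem, it holds as soon as $\sigma(\DD)$ is a Jordan domain of the sphere, however rough. Finally, we say that $\varphi$ {\bf enters the disc} if, for almost every $\zeta\in\TT$, some iterate of $\varphi$ has at $\zeta$ a radial limit which lies in $\DD$.

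\begin{theorem}\label{thm:hardy}
Let $\varphi_1,\dots,\varphi_N$ be admissible. When $X=H^2(\DD)$, assume that every hyperbolic $\varphi_i$ which shares its Denjoy--Wolff point with a parabolic $\varphi_j$ enters the disc. The following are equivalent:
\begin{enumerate}[(a)]
\item $C_{\varphi_1},\dots,C_{\varphi_N}$ are disjointly frequently hypercyclic on $X$;
\item they are disjointly frequently hypercyclic on $H(\DD)$;
\item for every $R>0$, the set $\{n:\ \rho(z_{i,n},z_{j,n})\geq R\textrm{ for all }i\neq j\}$ has positive lower density.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lfm}
Let $N\geq2$ and let $\varphi_1,\dots,\varphi_N$ be linear fractional self-maps of $\DD$. Then $C_{\varphi_1},\dots,C_{\varphi_N}$ are disjointly frequently hypercyclic on $H^2(\DD)$ if and only if any two of them are.
\end{corollary}

The extra assumption on $H^2(\DD)$ cannot be dropped, because of Bayart's pair made of a hyperbolic and a parabolic automorphism. Theorem \ref{thm:hardy} shows that this pair is disjointly frequently hypercyclic on every $A^2_\beta(\DD)$. Unlike Theorem \ref{thm:hol}, it is not a complete characterization. It does not cover nonadmissible symbols, nor, on $H^2(\DD)$, the tuples which violate the extra assumption.

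\smallskip

\noindent{\bf Notation.} We let $\NN=\{1,2,\dots\}$ and we denote by $\Ald$ the family of its subsets with positive lower density. For $E\subset\NN$, we set $\ell(E)=\sum_{m\in E}1/m$. The closed hyperbolic ball with centre $z$ and radius $r$ is $B(z,r)$. The symbols $\lesssim$ and $\asymp$ stand for inequalities up to constants. Statements of \cite{Ba} are numbered as in the arXiv version.

\section{Separated sets with positive lower density}

The separation results of \cite[Lemma 6.19]{BM} and \cite[Theorem 3.12]{Ba} deal with situations where an integer is in conflict with boundedly many others. When two orbits travel at very different speeds, one time on the first is in conflict with a huge number of times on the second. The next theorem allows this. One should think of $c_p(n,m)$ as the damage caused at time $m$ by using time $n$ for the $p$-th target.

\begin{theorem}\label{thm:sel}
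For $p\geq1$, let $L_p\in\Ald$, $c_p:L_p\times\NN\to[0,+\infty)$ and $D_p,\eta_p\in(0,+\infty)$ satisfy
\begin{equation}\label{eq:cost}
\sup_{m\in\NN}\sum_{n\in L_p}c_p(n,m)\leq D_p,\qquad \sup_{n\in L_p}\sum_{m\in\NN}\frac{c_p(n,m)}m\leq\eta_p.
\end{equation}
If $\sum_p\eta_p<+\infty$, there are sets $A_p\subset L_p$, $A_p\in\Ald$, such that
$$\sum_{\substack{p\geq1,\ n\in A_p\\ (p,n)\neq(q,m)}}c_p(n,m)<1\qquad\textrm{for all }q\geq1\textrm{ and }m\in A_q.$$
\end{theorem}

A sparse random choice gives the right expectation, but lower density must be controlled at all scales at once. We shall therefore round deterministically. We begin with three lemmas.

\begin{lemma}\label{lem:windows}
Let $L\in\Ald$ and $t\geq1$. Cut $L$ into consecutive finite sets $P$, called windows, with $t\leq\ell(P)\leq t+1$. If $A\subset L$ satisfies $\ell(A\cap P)\geq1$ for every window, then $A\in\Ald$.
\end{lemma}
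\begin{proof}
Let $d>0$ be smaller than the lower density of $L$. For large $M$, the set $L\cap(M,2M/d]$ has at least $M$ elements, so its $\ell$-measure is at least $d/2$. Iterating, we find $\Lambda$ such that $\ell(L\cap(M,\Lambda M])>2(t+1)$ for all large $M$. Then $(M,\Lambda M]$ contains a whole window, hence at least $M$ elements of $A$.
\end{proof}

The second lemma is the rounding theorem of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:BF}
Let $(a(P,u))$ be a real matrix with countably many rows $P$ and columns $u$. Assume that each row is absolutely summable and that $\sum_P|a(P,u)|\leq\theta$ for all $u$. Given $x_u\in[0,1]$, there are $y_u\in\{0,1\}$ such that $|\sum_ua(P,u)(y_u-x_u)|\leq\theta$ for all $P$.
\end{lemma}
\begin{proof}
By compactness and dominated convergence, we may assume that there are finitely many columns. Call $u$ floating if $0<x_u<1$, and call $P$ active if the sum of $|a(P,u)|$ over the floating $u$ exceeds $\theta$. As long as some column is floating, there are fewer active rows than floating columns. We can then move the floating variables, keeping $\sum_ua(P,u)x_u$ fixed for all active $P$, until one of them reaches $0$ or $1$. Repeat this until no column is floating. Once a row is inactive, its sum changes in total by at most $\theta$.
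\end{proof}

The third one is a weighted form of the majority colouring theorem of \cite{GKP,KS}, and we reproduce the argument of these papers.

\begin{lemma}\label{lem:colour}
Let $V$ be countable and let $c:V\times V\to[0,+\infty)$ satisfy $\sup_v\sum_uc(u,v)<D<+\infty$. For every $k\geq1$, one can split $V$ into $k$ classes so that, for each $v$, the sum of $c(u,v)$ over the $u\neq v$ in the class of $v$ is at most $2D/k$.
\end{lemma}
\begin{proof}
By compactness we may assume that $V$ is finite, with at least two elements. Set the diagonal to zero, and increase the other entries so that they are positive and $\sum_uc(u,v)=D$ for all $v$. The Perron--Frobenius theorem gives $\pi_v>0$ with $\sum_uc(v,u)\pi_u=D\pi_v$. The symmetric weight $w(u,v)=c(u,v)\pi_v+c(v,u)\pi_u$ satisfies $\sum_uw(u,v)=2D\pi_v$. Choose a partition minimizing the total weight inside the classes. Since moving $v$ brings no gain, the weight from $v$ to its own class is at most $2D\pi_v/k$. Divide by $\pi_v$.
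\end{proof}

Here is the main step.

\begin{lemma}\label{lem:round}
Let $(L_p,c_p)_{p}$ be a finite or infinite sequence satisfying \eqref{eq:cost}. Suppose that each $\{p\}\times L_p$ is split into $k_p$ classes, with $\sum_pk_p\eta_p<+\infty$. For $u=(p,n)$ and $v=(q,m)$, put $c(u,v)=0$ if $u$ and $v$ are in the same class, and $c(u,v)=c_p(n,m)$ otherwise. Then there are $A_p\subset L_p$, $A_p\in\Ald$, such that $\sum_p\sum_{n\in A_p}c((p,n),(q,m))<1$ for all $q$ and all $m\in A_q$.
\end{lemma}
\begin{proof}
Choose $\veps_p\in(0,1)$ with $\sum_p\veps_pD_p\leq1/2$. After removing finitely many elements of $L_p$, we may assume that $(1+D_1+\dots+D_p)/n\leq2^{-p}/k_p$ for $n\in L_p$. Set
$$\theta_p=\eta_p+2^{-p}/k_p,\qquad\Theta=\sum_pk_p\theta_p<+\infty,\qquad t_q=2(2^q\Theta+1)/\veps_q.$$
Cut $L_q$ into windows as in Lemma \ref{lem:windows}, with $t=t_q$. We call them the windows of level $q$. For such a window $P$ and for variables $x_u\in[0,1]$, define
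$$S_P(x)=\sum_{m\in P}\frac{x_{(q,m)}}m\Big(1-\sum_uc\big(u,(q,m)\big)x_u\Big).$$
We start from $x_{(p,n)}=\veps_p$, for which $S_P(x)\geq\veps_qt_q/2=2^q\Theta+1$.

We now round the variables one class at a time, by increasing order of $p$. Let $\Gamma\subset\{p\}\times L_p$ be the current class and freeze the other variables. Since $c$ vanishes on $\Gamma\times\Gamma$, each $S_P$ is an affine function of $(x_u)_{u\in\Gamma}$. If $P$ has level $q$, the coefficient of $x_u$, $u=(p,n)$, is
$$a(P,u)=\frac{\mathbf 1_{\{q=p,\ n\in P\}}}n\Big(1-\sum_{u'}c(u',u)x_{u'}\Big)-\sum_{m\in P}\frac{x_{(q,m)}}m\,c\big(u,(q,m)\big).$$
These coefficients are absolutely summable in $u$. The variables of level greater than $p$ still have their initial values, so the expression in parentheses has modulus at most $1+D_1+\dots+D_p$. Hence the sum of $|a(P,u)|$ over the windows of a given level is at most $\theta_p$. Applying Lemma \ref{lem:BF} to the matrix $(2^{-q}a(P,u))$, we round the variables of $\Gamma$ to $0$ or $1$ while changing each $S_P$ of level $q$ by at most $2^q\theta_p$.

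The total change is at most $2^q\Theta$, so $S_P\geq1$ at every stage. By Fatou's lemma, the final values $y_u\in\{0,1\}$ also satisfy $S_P(y)\geq1$. Let $A_q$ be the set of $m\in L_q$ such that $y_{(q,m)}=1$ and $\sum_uc(u,(q,m))y_u<1$. Then $\ell(A_q\cap P)\geq S_P(y)\geq1$ for every window of level $q$, and Lemma \ref{lem:windows} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
Fix $p$. By Lemma \ref{lem:colour}, we may split $L_p$ into finitely many classes so that each element receives a total cost at most $1/4$ from the other elements of its class. Lemma \ref{lem:round}, applied to the single pair $(L_p,4c_p)$, gives $L'_p\subset L_p$, $L'_p\in\Ald$, with $\sum_{n\in L'_p\setminus\{m\}}c_p(n,m)<1/2$ for all $m\in L'_p$. It remains to apply Lemma \ref{lem:round} to the sequence $(L'_p,4c_p)_p$, with $k_p=1$.
\end{proof}

\section{Composition operators on $H(\DD)$}

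\subsection{Preliminaries}

Let $\varphi$ be a univalent self-map of $\DD$ without fixed point, $z_n=\varphi^n(0)$ and $s_n=\rho(z_n,z_{n+1})$. By \cite{Co}, there is a univalent $h:\DD\to\CC$ with $h\circ\varphi=h+1$. Put $\Omega=h(\DD)$. The next lemma says that, up to a shift in time, the sets $\varphi^n(K)$ behave like hyperbolic balls with radius proportional to $s_n$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[(a)]
\item For every $r>0$, one has $\rho(z,z_n)\asymp s_n|h(z)-h(z_n)|$, uniformly for $n\geq0$ and $z\in B(z_n,r)$. In particular, $|n'-n|s_n\lesssim\rho(z_n,z_{n'})$ whenever $\rho(z_n,z_{n'})\leq r$.
\item $1/s_n\asymp\operatorname{dist}(h(0)+n,\partial\Omega)$. In particular, $\inf_{n\geq1}ns_n>0$.
\item For every compact $K\subset\DD$, there is $R$ such that $\varphi^n(K)\subset B(z_n,Rs_n)$ for all $n$.
\item For every $R>0$ and every large enough $k$, there is a compact $K\subset\DD$ such that $B(z_{n+k},Rs_{n+k})\subset\varphi^n(K)$ for all $n$.
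\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_n=(1-|z_n|^2)|h'(z_n)|$ and assume, as we may, that $r\geq s_0$. Apply Koebe's growth theorem to $h$ composed with an automorphism sending $0$ to $z_n$. It gives $|h(z)-h(z_n)|\asymp d_n\rho(z,z_n)$ on $B(z_n,r)$. Taking $z=z_{n+1}$, we get $d_ns_n\asymp1$. This proves (a), and also (b) since $d_n\asymp\operatorname{dist}(h(z_n),\partial\Omega)$.

If $z\in K$, then $\rho(\varphi^n(z),z_n)\leq\rho(z,0)$ and $h(\varphi^n(z))-h(z_n)=h(z)-h(0)$. Thus (c) follows from (a).

For (d), consider the increasing union $U=\bigcup_n(\Omega-n)$, which is a simply connected domain. The map $h-n$ sends $\DD$ into $U$ and $z_n$ to $h(0)$. The sets $h(B(z_n,Rs_n))-n$ all lie in one compact set $Q\subset U$. This follows from (a) if $U=\CC$, and from the Schwarz--Pick lemma otherwise. For large $k$ we have $Q+k\subset\Omega$, and we put $K=h^{-1}(Q+k)$. If $z\in B(z_{n+k},Rs_{n+k})$, there is $\zeta\in K$ with $h(z)=h(\zeta)+n$, that is, $z=\varphi^n(\zeta)$.
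\end{proof}

We shall also use a standard consequence of Runge's theorem. It plays the role that Carleman approximation has in \cite{BCJP} and \cite[Lemma 5.3]{Ba}.

\begin{lemma}\label{lem:runge}
Let $\mathcal Q$ be a locally finite family of pairwise disjoint closed Jordan domains in $\DD$. For $Q\in\mathcal Q$, let $\veps_Q>0$ and let $g_Q$ be holomorphic near $Q$. There is $f\in H(\DD)$ with $|f-g_Q|\leq\veps_Q$ on each $Q$.
\end{lemma}
\begin{proof}
Let $M_0=\varnothing$. Given $M_{k-1}$, take a closed disc in $\DD$ containing $M_{k-1}$ and $\{|z|\leq1-1/k\}$. Add to it the finitely many members of $\mathcal Q$ which meet it, and let $M_k$ be the polynomial hull of this union. Each member of $\mathcal Q$ is either contained in $M_k$ or disjoint from it. The union of $M_{k-1}$ with the members contained in $M_k\setminus M_{k-1}$ has connected complement. Let $\delta_k$ be the minimum of $1$ and of the $\veps_Q$, $Q\subset M_k$. Runge's theorem gives inductively polynomials $f_k$ which are within $2^{-k}\delta_k$ of $f_{k-1}$ on $M_{k-1}$, and of $g_Q$ on each $Q\subset M_k\setminus M_{k-1}$. Take $f=\lim f_k$.
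\end{proof}

\subsection{The conditions are necessary}

Let $f$ be a disjointly frequently hypercyclic vector. Each $C_{\varphi_i}$ is hypercyclic, so each $\varphi_i$ is univalent and has no fixed point. The set
$$E=\{m:\ |f(z_{j,m})|<1/2\textrm{ for all }j\}$$
belongs to $\Ald$. Hence there is $\Lambda$ such that $E$ meets $[m,\Lambda m]$ for every $m\geq1$.

Let $R>0$. Choose $R'\geq R$ such that $R'\inf_ns_{i,n}\geq(1+\Lambda)R$ for every $\varphi_i$ with positive step. Lemma \ref{lem:geom}(d) gives one integer $k$ and one compact set $K$ such that
$$B_{i,n}:=B(z_{i,n+k},R's_{i,n+k})\subset\varphi_i^n(K)\qquad\textrm{for all }i\textrm{ and }n.$$
Let $A\in\Ald$ be the set of $n$ such that, for each $i\in\{1,\dots,N\}$, $|f\circ\varphi_i^n-i|<1/2$ on $K$. We show that $A+k\subset G(R)$.

Let $n\in A$, so that $|f-i|<1/2$ on $B_{i,n}$. The balls $B_{1,n},\dots,B_{N,n}$ are then pairwise disjoint, which gives (G1) at time $n+k$. Suppose that (G2) fails at time $n+k$, for some $i,j,m$. Pick $m'\in E\cap[m,\Lambda m]$. Since the steps are nonincreasing,
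$$\rho(z_{i,n+k},z_{j,m'})\leq R+(m'-m)s_{j,m}\leq(1+\Lambda)R.$$
Thus $z_{j,m'}\in B_{i,n}$ and $|f(z_{j,m'})|>1/2$. This contradicts $m'\in E$. \qed

\subsection{The conditions are sufficient}

Let $K_p=\{|z|\leq p/(p+1)\}$. By Lemma \ref{lem:geom}(c), there is $R_p$ with $\varphi_i^n(K_p)\subset B(z_{i,n},R_ps_{i,n})$ for all $i$ and $n$. Define
$$T_p^{i,j}(n)=\{m\geq1:\ \rho(z_{i,n},z_{j,m})\leq2R_ps_{i,n}\},\qquad T_p(n)=\bigcup_{i,j}T_p^{i,j}(n).$$
We shall apply Theorem \ref{thm:sel} with $c_p(n,m)=\mathbf 1_{T_p(n)}(m)$. The constants below depend only on $p$ and on the maps.

Suppose that $m\in T_p^{i,j}(n)\cap T_p^{i,j}(n')$ with $n\leq n'$. Then $\rho(z_{i,n},z_{i,n'})\leq4R_ps_{i,n}$, and Lemma \ref{lem:geom}(a) gives $n'-n\lesssim1$. Therefore $\sup_m\sum_nc_p(n,m)<+\infty$.

Next, assume that $T_p^{i,j}(n)$ is nonempty and let $m_0$ be its least element. Since $|z_{i,n}|\to1$, $m_0$ is arbitrarily large when $n$ is large. Every $m\in T_p^{i,j}(n)$ satisfies $\rho(z_{j,m_0},z_{j,m})\leq4R_ps_{i,n}$. By Lemma \ref{lem:geom}(a), $m-m_0\lesssim s_{i,n}/s_{j,m_0}$, so that
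\begin{equation}\label{eq:mass}
\ell\big(T_p^{i,j}(n)\big)\lesssim\frac1{m_0}+\frac{s_{i,n}}{m_0s_{j,m_0}}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\varphi_i$ has zero step, the right-hand side tends to $0$ as $n\to+\infty$, by Lemma \ref{lem:geom}(b).
\item If $\varphi_j$ has positive step, it also tends to $0$, because $m_0s_{j,m_0}\to+\infty$.
\item Otherwise, let $n\in G(R)$ with $R>2R_ps_{i,0}$. Then (G2) forces $m_0s_{j,m_0}>R$, and the last term of \eqref{eq:mass} is at most $s_{i,0}/R$.
\end{itemize}
We can therefore choose $R>2R_p$, and then $n_p$, so large that every $n\in L_p:=G(R)\cap[n_p,+\infty)$ satisfies
$$\ell(T_p(n))\leq2^{-p}\qquad\textrm{and}\qquad\varphi_i^n(K_p)\cap K_p=\varnothing\ \textrm{ for all }i.$$
Theorem \ref{thm:sel} provides $A_p\subset L_p$, $A_p\in\Ald$, such that $m\notin T_p(n)$ whenever $n\in A_p$, $m\in A_q$ and $(p,n)\neq(q,m)$.

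We claim that the sets $\varphi_i^n(K_p)$, for $1\leq i\leq N$, $p\geq1$ and $n\in A_p$, are pairwise disjoint. Suppose that $\varphi_i^n(K_p)$ meets $\varphi_j^m(K_q)$. By symmetry we may assume that $R_ps_{i,n}\geq R_qs_{j,m}$. Then $\rho(z_{i,n},z_{j,m})\leq2R_ps_{i,n}$, so $m\in T_p(n)$ and $(p,n)=(q,m)$. Condition (G1) now gives $i=j$, which proves the claim.

These sets are closed Jordan domains, and they form a locally finite family by the choice of $n_p$. Let $(g_{1,p},\dots,g_{N,p})_{p\geq1}$ be dense in $H(\DD)^N$. Apply Lemma \ref{lem:runge} with the function $g_{i,p}\circ(\varphi_i^n)^{-1}$ on $\varphi_i^n(K_p)$. We obtain $f\in H(\DD)$ such that $|f\circ\varphi_i^n-g_{i,p}|\leq1/p$ on $K_p$, for all $i$, all $p$ and all $n\in A_p$. This function is disjointly frequently hypercyclic, and Theorem \ref{thm:hol} is proved. \qed

\subsection{Regular maps and two examples}

\begin{corollary}
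Let $N\geq2$ and let $\varphi_1,\dots,\varphi_N$ be univalent maps without fixed point which are regular in the sense of \cite{Ba}. Then $C_{\varphi_1},\dots,C_{\varphi_N}$ are disjointly frequently hypercyclic on $H(\DD)$ if and only if any two of them are.
\end{corollary}
\begin{proof}
The set $G(R)$ of the $N$-tuple is the intersection of those of the pairs. So it suffices to show that $G(R)$ is cofinite for each pair $(\varphi_1,\varphi_2)$ in the list recalled in the introduction. If the Denjoy--Wolff points differ, then $\inf_m\rho(z_{i,n},z_{j,m})\to+\infty$ for $i\neq j$, and we are done. Assume that both are equal to $1$.

A regular parabolic map has positive step and tangential orbits if $\varphi''(1)\in\ii\RR$, and it has zero step and nontangential orbits otherwise \cite[Chapter 4]{BS}. For a pair in the list, (G2) is thus either void, or concerns a tangential orbit $(z_{i,n})$ and a nontangential orbit $(z_{j,m})$. In the latter case, again $\inf_m\rho(z_{i,n},z_{j,m})\to+\infty$.

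If $\varphi_1'(1)\neq\varphi_2'(1)$, then (G1) holds for large $n$ because $\rho(0,z_{i,n})/n\to-\log\varphi_i'(1)$. Otherwise both maps are parabolic. By \cite[Lemma 5.8]{Ba}, their orbits in $\CC_0$ are $w_{i,n}=a_in+b_i\log n+O(1)$, with $(a_1,b_1)\neq(a_2,b_2)$. Hence $|w_{1,n}-w_{2,n}|\to+\infty$, whereas the hyperbolic ball with centre $w_{i,n}$ and radius $Rs_{i,n}$ has Euclidean diameter $\lesssim|w_{i,n+1}-w_{i,n}|\lesssim1$. This gives (G1) for large $n$.
\end{proof}

\begin{example}\label{ex:three}
There are three hyperbolic maps whose composition operators are disjointly frequently hypercyclic in pairs, but not together. This holds on $H(\DD)$ and on $H^2(\DD)$.
\end{example}
\begin{proof}
Let $\chi_1,\chi_2$ be nonzero smooth $1$-periodic real functions with disjoint supports, and let $\chi_3=0$. For $u\geq1$, put $U_j(u)=\sqrt u\,(1+\delta\chi_j(\log u))$. If $\delta>0$ is small, $U_j'$ decreases to $0$ and $U_j''=O(u^{-3/2})$. So $\theta_j=1/(1+U_j')$ increases to $1$ and $\int_1^\infty\theta_j'^2/\theta_j<+\infty$. Let $h_j$ be the conformal map from $\DD$ onto
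$$\Omega_j=\{u+\ii v:\ u>1,\ |v|<\pi\theta_j(u)/2\}$$
with $h_j(0)=2$ and $h_j'(0)>0$. Set $\varphi_j=h_j^{-1}\circ(h_j+1)$. By symmetry, the orbits $(z_{j,n})$ lie in $[0,1)$. The distortion estimates of Ahlfors and Warschawski \cite{Wa} say that, in such a strip, the hyperbolic distance between real points $2\leq u<u'$ is $\int_u^{u'}dt/\theta_j(t)+O(1)$. Hence $\rho(0,z_{j,n})=n+U_j(n)+O(1)$. The maps are therefore hyperbolic, and
$$\rho(z_{i,n},z_{j,n})=\delta\sqrt n\,|\chi_i(\log n)-\chi_j(\log n)|+O(1).$$
For each pair $i\neq j$, this tends to infinity along a set with positive lower density. However, for every $n$ one of $\chi_1(\log n)$, $\chi_2(\log n)$ vanishes, so the least of the three distances is bounded. Theorem \ref{thm:hol} gives the result on $H(\DD)$. The maps are admissible, with $\sigma_j=\exp h_j$, so Theorem \ref{thm:hardy} gives it on $H^2(\DD)$.
\end{proof}

\begin{example}\label{ex:radial}
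Let $\varphi_1(z)=(2z+1)/(z+2)$. Let $h$ map $\DD$ conformally onto $\{u+\ii v:\ u>v^2\}$ with $h(0)=1$ and $h'(0)>0$, and let $\varphi_2=h^{-1}\circ(h+1)$. Both orbits tend to $1$ along $[0,1)$. By Lemma \ref{lem:geom}(b), $s_{2,n}\asymp n^{-1/2}$. Thus $\varphi_2$ is parabolic and $ms_{2,m}\to+\infty$, so (G2) holds for large $n$. So does (G1), since $\rho(0,z_{1,n})=n\log3$ and $\rho(0,z_{2,n})\lesssim\sqrt n$. Hence $C_{\varphi_1}$ and $C_{\varphi_2}$ are disjointly frequently hypercyclic on $H(\DD)$.
\end{example}

\section{Composition operators on $H^2(\DD)$ and on Bergman spaces}

\subsection{Preliminaries}

The norm of $X$ is that of $L^2(\nu)$, where $\nu$ is a rotation invariant probability measure, on $\TT$ for the Hardy space and on $\DD$ for the Bergman spaces. We write $\|\cdot\|$ for the norm of $L^2(\nu)$. On $\TT$, a bounded holomorphic function is identified with its radial limit. Expanding the square, we get
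\begin{equation}\label{eq:one}
\|F-1\|^2\leq2|1-F(0)|\qquad\textrm{whenever }F\in H^\infty(\DD),\ \|F\|_\infty\leq1.
\end{equation}

Let $\varphi$ have positive step and Denjoy--Wolff point $\alpha$. Put $\mathcal C(z)=(\alpha+z)/(\alpha-z)$ and $w_n=\mathcal C(\varphi^n(0))=x_n+\ii y_n$. We use the following classical facts \cite{Po}.
\begin{itemize}
\item If $\varphi$ is hyperbolic, then $x_{n+1}\geq x_n/\varphi'(\alpha)$ and $|w_n|\asymp x_n$.
\item If $\varphi$ is parabolic, then $(x_n)$ is nondecreasing, $x_{n+1}/x_n\to1$, and $(y_{n+1}-y_n)/x_n$ has a finite limit $b\neq0$.
\end{itemize}
In both cases $|w_n|\gtrsim n$. In the parabolic case, the Stolz--Ces\`aro theorem gives $x_n/y_n\to0$, so that $w_n/|w_n|\to\pm\ii$.

\begin{lemma}\label{lem:equi}
There is a constant $\kappa(\varphi)$, equal to $0$ if $\varphi$ is hyperbolic, with the following property. For every continuous $\Psi:\overline{\CC_0}\to[0,+\infty)$ such that $\Psi(w)\lesssim\min(|w|,1/|w|)$,
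$$\limsup_{Y\to+\infty}\sum_{m\geq1}\frac1m\Psi\Big(\frac{w_m}Y\Big)\leq\kappa(\varphi)\int_\RR\Psi(\ii t)\frac{dt}{|t|}.$$
\end{lemma}
\begin{proof}
Each term tends to $0$, so finitely many $m$ can be discarded. If $\varphi$ is hyperbolic, $\sum_m\Psi(w_m/Y)$ is bounded independently of $Y$, and the result follows.

Let $\varphi$ be parabolic with, say, $b>0$. Since $(x_m)$ is nondecreasing, $y_m\lesssim mx_m$. Moreover $\log(y_{m+1}/y_m)\sim bx_m/y_m\to0$. Hence there is $\kappa$ such that $1/m\leq\kappa\log(y_{m+1}/y_m)$ for large $m$. Consider the sum $\sum_m\Psi(w_m/Y)\log(y_{m+1}/y_m)$, taken over these $m$. The terms with $y_m/Y\notin[1/\Lambda,\Lambda]$ contribute $O(1/\Lambda)$, uniformly in $Y$. Since $x_m/y_m\to0$, the other terms form a Riemann sum which tends to $\int_{1/\Lambda}^\Lambda\Psi(\ii t)\,dt/t$ as $Y\to+\infty$.
\end{proof}

For $s>0$, we set
$$H_s(w)=\frac1{1+s(w+1/w)}.$$
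On $\overline{\CC_0}$, we have $|H_s|\leq1$ and $|H_s(w)|\leq C_s\min(|w|,1/|w|)$. Moreover $H_s(\pm\ii)=1$, and $H_s\to1$ locally uniformly in $\CC_0$ as $s\to0$.

\subsection{Cut-off functions}

From now on, $\varphi_1,\dots,\varphi_N$ satisfy the assumptions of Theorem \ref{thm:hardy}. We denote by $\alpha_i,\mathcal C_i,w_{i,n},\sigma_i,\tau_i$ the objects attached to $\varphi_i$. We first build functions which are close to $1$ for $\varphi_i$ at time $n$, and which disturb few other times.

\begin{lemma}\label{lem:cut}
Let $i\in\{1,\dots,N\}$ and $\delta,K,\eta>0$. There is a bounded sequence $(\chi_n)$ in $H^\infty(\DD)$ such that
\begin{enumerate}[(a)]
\item $\limsup_n\|\chi_n\circ\varphi_i^n-1\|\leq\delta$;
\item $\displaystyle\limsup_n\sum_{m\geq1}\frac1m\min\big(1,K\|\chi_n\circ\varphi_j^m\|^2\big)\leq\eta$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_n=|w_{i,n}|$ and $\psi_n=(\mathcal C_i\circ\varphi_i^n)/Y_n$. We look for $H\in H^\infty(\CC_0)$, whose modulus is continuous on $\overline{\CC_0}$ and satisfies $|H(w)|\lesssim\min(|w|,1/|w|)$, such that
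\begin{gather}
\limsup_n\|H\circ\psi_n-1\|\leq\delta,\label{eq:H1}\\
\kappa(\varphi_j)\int_\RR\min\big(1,K|H(\ii t)|^2\big)\frac{dt}{|t|}\leq\eta\quad\textrm{whenever }\alpha_j=\alpha_i.\label{eq:H2}
\end{gather}

\emph{Case 1: $\varphi_i$ is parabolic.} Then $\psi_n(0)\to\pm\ii$, so every $H_s$ satisfies \eqref{eq:H1}, by \eqref{eq:one}. Since $|H_s(\ii t)|^2=1/(1+s^2(t-1/t)^2)$, dominated convergence gives \eqref{eq:H2} for large $s$.

\emph{Case 2: $\varphi_i$ is hyperbolic, and so are all the $\varphi_j$ with $\alpha_j=\alpha_i$.} Then \eqref{eq:H2} is trivial. The points $\psi_n(0)$ stay in a compact subset of $\CC_0$, so $H_s$ satisfies \eqref{eq:H1} for small $s$.

\emph{Case 3: $\varphi_i$ is hyperbolic and $\alpha_j=\alpha_i$ for some parabolic $\varphi_j$.} As in Case 2, fix $s$ such that $H_s$ satisfies \eqref{eq:H1} with $\delta/2$ in place of $\delta$. We multiply $H_s$ by an outer function with rapidly oscillating modulus, a device familiar from simultaneous approximation \cite{Kh}. Given $\veps>0$, choose successively:
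\begin{itemize}
\item $I=\{1/\Lambda\leq|t|\leq\Lambda\}$ such that $K\int_{\RR\setminus I}|H_s(\ii t)|^2dt/|t|\leq\veps$;
\item $T>0$ such that $Ke^{-2T}\int_Idt/|t|\leq\veps$;
\item a continuous $\omega:\RR\to[0,1]$, equal to $1$ on $I$ and supported in $J=\{1/(2\Lambda)\leq|t|\leq2\Lambda\}$;
\item a continuous $1$-periodic real function $u$ with mean zero, equal to $-T$ outside one interval of length $\veps'$ in each period, where $\veps'\int_Jdt/|t|<\veps$.
\end{itemize}
Define
$$O_k(w)=\exp\left(\frac1\pi\int_\RR\frac{\omega(t)u(kt)}{w-\ii t}\,dt\right).$$
The function $\log|O_k|$ is the Poisson integral of $\omega(t)u(kt)$. So the $O_k$ are uniformly bounded, and $O_k\to1$ locally uniformly in $\CC_0$ by the Riemann--Lebesgue lemma. For large $k$, the set $\{t\in J:\ u(kt)\neq-T\}$ has measure at most $\veps$ for $dt/|t|$. Outside this set, $|O_k(\ii t)|\leq1$, and $|O_k(\ii t)|=e^{-T}$ if $t\in I$. The integral in \eqref{eq:H2} is therefore at most $3\veps$ for $H=H_sO_k$. This gives \eqref{eq:H2} if $\veps$ was chosen small enough.

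For $\nu$-almost every $\zeta$, there is $l$ with $\varphi_i^l(\zeta)\in\DD$. This is our assumption if $X=H^2(\DD)$, and it is trivial otherwise. For $n\geq l$, we have $\rho(\varphi_i^n(\zeta),z_{i,n})\leq\rho(\varphi_i^l(\zeta),z_{i,l})$. Hence the points $\psi_n(\zeta)$, $n\geq l$, stay in a compact set $Q_\zeta\subset\CC_0$, and
$$\limsup_n|O_k(\psi_n(\zeta))-1|\leq\sup_{Q_\zeta}|O_k-1|\xrightarrow{k\to+\infty}0.$$
By Fatou's lemma and bounded convergence, $\limsup_n\|O_k\circ\psi_n-1\|\leq\delta/2$ for large $k$. As $|H_s|\leq1$, the function $H=H_sO_k$ then satisfies \eqref{eq:H1}.

\smallskip

We now define $\chi_n$. For each $j$ with $\alpha_j\neq\alpha_i$, let $\gamma_j$ be an automorphism of $\DD$ with $\gamma_j(\alpha_i)=1$ and $\gamma_j(\alpha_j)=-1$. Let $\theta$ be the product of the corresponding functions $(1+\gamma_j)/2$, and set
$$\chi_n=\theta\cdot H(\mathcal C_i/Y_n).$$
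Since $|\theta|\leq1$ and $\theta(z_{i,n})\to1$, (a) follows from \eqref{eq:one} and \eqref{eq:H1}.

Suppose that $\alpha_j\neq\alpha_i$. Applying \eqref{eq:one} to $(1-\gamma_j\circ\varphi_j^m)/2$, we get, uniformly in $n$,
$$\|\chi_n\circ\varphi_j^m\|^2\lesssim|1+\gamma_j(z_{j,m})|\lesssim|\alpha_j-z_{j,m}|\lesssim1/m.$$
For fixed $m$, the left-hand side tends to $0$ as $n\to+\infty$, because $|H(w)|\lesssim|w|$. By dominated convergence, the sum in (b) tends to $0$.

Suppose that $\alpha_j=\alpha_i$, and let $\Phi$ be the Poisson integral of $|H(\ii t)|^2$. It is continuous on $\overline{\CC_0}$. Comparing boundary values with those of $\Re e\frac1{1+w}$ and $\Re e\frac w{1+w}$, we see that $\Phi(w)\lesssim\min(|w|,1/|w|)$. Since $|H|^2\leq\Phi$, the mean value property gives $\|\chi_n\circ\varphi_j^m\|^2\leq\Phi(w_{j,m}/Y_n)$. Now (b) follows from \eqref{eq:H2} and Lemma \ref{lem:equi}, applied to $\Psi=\min(1,K\Phi)$.
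\end{proof}

\subsection{Approximate idempotents}

\begin{proposition}\label{prop:idem}
Assume condition (c) of Theorem \ref{thm:hardy} and let $\delta,\eta>0$. There are $L\in\Ald$, functions $e_{i,n}\in H^\infty(\DD)$ for $1\leq i\leq N$ and $n\in L$, and $c:L\times\NN\to[0,1]$ such that:
\begin{enumerate}[(i)]
\item $\sum_{i,n}|e_{i,n}|$ is bounded on $\DD$ and $\big\|\sum_{i,n}|e_{i,n}|\big\|\leq\delta$;
\item $\sum_i\|e_{i,n}\circ\varphi_j^n-\mathbf 1_{\{i=j\}}\|\leq\delta$ for all $j$ and all $n\in L$;
\item $\sup_m\sum_{n\in L}c(n,m)<+\infty$ and $\sup_{n\in L}\sum_mc(n,m)/m\leq\eta$;
\item if $A\subset L$ and $\sum_{n\in A}c(n,m)<1$, then $\big\|\sum_i\sum_{n\in A}|e_{i,n}\circ\varphi_j^m|\big\|\leq\delta$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V_i=H_s$ if $\varphi_i$ is hyperbolic, and $V_i(w)=(1+sw)^{-2}$ if it is parabolic. By \eqref{eq:one}, we may take $s$ so small that $\|V_i\circ\sigma_i-1\|\leq\delta/4$ for all $i$. Put $v_{i,n}=V_i\circ\tau_i^{-n}\circ\sigma_i$. Then $|v_{i,n}|\leq1$ and $v_{i,n}\circ\varphi_i^n=V_i\circ\sigma_i$. The decay of $V_i$ and the form of $\tau_i$ show that
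$$M:=\sup_\DD\sum_{i,n}|v_{i,n}|<+\infty.$$
Let $K=M/\delta^2$. For each $i$, Lemma \ref{lem:cut} with the parameters $\delta/5$, $K$ and $\eta/(2N^2)$ provides a sequence $(\chi_{i,n})_n$. Let $M'=\sup_{i,n}\|\chi_{i,n}\|_\infty$.

Choose $r\in(0,1)$ with $N(1+M')\sqrt{1-r}\leq\delta/2$. Let $L$ be the set of $n\geq n_0$ such that $\rho(z_{i,n},z_{j,n})\geq\rho(-r,r)$ for all $i\neq j$, where $n_0$ will be taken large. By assumption, $L\in\Ald$. For $n\in L$ and $i\neq j$, some automorphism $\gamma$ of $\DD$ sends $z_{i,n}$ to $r'$ and $z_{j,n}$ to $-r'$, with $r'\geq r$. Set $h_{i,j,n}=(1+\gamma)/2$. Both $h_{i,j,n}$ and $1-h_{i,j,n}$ are bounded by $1$, so \eqref{eq:one} gives
$$\|h_{i,j,n}\circ\varphi_i^n-1\|\leq\sqrt{1-r},\qquad\|h_{i,j,n}\circ\varphi_j^n\|\leq\sqrt{1-r}.$$
We define
$$e_{i,n}=v_{i,n}\,\chi_{i,n}\prod_{j\neq i}h_{i,j,n},\qquad c(n,m)=\min\Big(1,\ K\sum_{i,j}\int\big|(v_{i,n}\chi_{i,n}^2)\circ\varphi_j^m\big|\,d\nu\Big).$$

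We have $\sum_{i,n}|e_{i,n}|\leq M'\sum_i\sum_{n\geq n_0}|v_{i,n}|\leq MM'$. The middle term tends to $0$ $\nu$-almost everywhere as $n_0\to+\infty$, so (i) holds for large $n_0$.

All the factors of $e_{i,n}$ except $\chi_{i,n}$ are bounded by $1$. For large $n_0$, it follows that
$$\|e_{j,n}\circ\varphi_j^n-1\|\leq\frac\delta4+\frac\delta4+(N-1)\sqrt{1-r},\qquad\|e_{i,n}\circ\varphi_j^n\|\leq M'\sqrt{1-r}\quad(i\neq j).$$
This gives (ii).

For (iii), observe that $\sum_nc(n,m)\leq KNMM'^2$ and that
$$c(n,m)\leq\sum_{i,j}\min\big(1,K\|\chi_{i,n}\circ\varphi_j^m\|^2\big).$$
Lemma \ref{lem:cut}(b) then gives the second bound for large $n_0$.

Finally, if $\sum_{n\in A}c(n,m)<1$, none of these terms is truncated by the minimum. By the Cauchy--Schwarz inequality,
$$\Big\|\sum_i\sum_{n\in A}|e_{i,n}\circ\varphi_j^m|\Big\|^2\leq M\sum_i\sum_{n\in A}\int\big|(v_{i,n}\chi_{i,n}^2)\circ\varphi_j^m\big|\,d\nu\leq\frac MK=\delta^2,$$
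which is (iv).
\end{proof}

\subsection{Construction of the vector}

The images of different building blocks need not be small on each other. So, instead of adding the blocks, we let each new generation overwrite the previous ones where it lives.

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
The space $X$ embeds continuously and densely into $H(\DD)$, so (a) implies (b). Since all the maps have positive step, Theorem \ref{thm:hol} shows that (b) is equivalent to (c).

Assume (c). Choose $F_{i,p}\in H^\infty(\CC_0)$ such that, with $g_{i,p}=F_{i,p}\circ\sigma_i$, the sequence $(g_{1,p},\dots,g_{N,p})_{p\geq1}$ is dense in $X^N$. Let $M_0=0$. Given $M_{p-1}$, put
$$B_p=1+M_{p-1}+\max_i\|F_{i,p}\|_\infty.$$
Apply Proposition \ref{prop:idem} with $\delta=2^{-p}/B_p$ and $\eta=2^{-p}$ to get $L_p$, $(e^p_{i,n})$ and $c_p$, and set
$$M_p=M_{p-1}+B_p\sup_\DD\sum_{i,n}|e^p_{i,n}|.$$
Once this has been done for all $p$, let $(A_p)$ be given by Theorem \ref{thm:sel}. Define $f_0=0$ and
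$$f_p=f_{p-1}+\sum_{i=1}^N\sum_{n\in A_p}e^p_{i,n}\cdot\big(F_{i,p}\circ\tau_i^{-n}\circ\sigma_i-f_{p-1}\big).$$
By induction, the factors in parentheses are bounded by $B_p$, and $f_p\in H^\infty(\DD)$ with $\|f_p\|_\infty\leq M_p$. The series converges absolutely and boundedly, both in $\DD$ and $\nu$-almost everywhere, and the same is true after composition with $\varphi_j^m$. By (i), $\|f_p-f_{p-1}\|\leq2^{-p}$. Hence $(f_p)$ converges in $X$ to some $f$.

Let $m\in A_q$ and $1\leq j\leq N$. If $p>q$, then $\sum_{n\in A_p}c_p(n,m)<1$, so (iv) gives $\|(f_p-f_{p-1})\circ\varphi_j^m\|\leq2^{-p}$. On the other hand, $F_{j,q}\circ\tau_j^{-m}\circ\sigma_j\circ\varphi_j^m=g_{j,q}$. The definition of $f_q$ therefore yields
$$|f_q\circ\varphi_j^m-g_{j,q}|\leq B_q\sum_i\big|e^q_{i,m}\circ\varphi_j^m-\mathbf 1_{\{i=j\}}\big|+B_q\sum_i\sum_{n\in A_q\setminus\{m\}}\big|e^q_{i,n}\circ\varphi_j^m\big|.$$
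By (ii) and (iv), the right-hand side has norm at most $2\cdot2^{-q}$. Altogether,
$$\|f\circ\varphi_j^m-g_{j,q}\|\leq3\cdot2^{-q}\qquad\textrm{for all }j,\textrm{ all }q\textrm{ and all }m\in A_q.$$
Thus $f$ is a disjointly frequently hypercyclic vector.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lfm}]
Assume that any two of the operators are disjointly frequently hypercyclic. The maps are then distinct, and they satisfy the necessary conditions of \cite[Theorem 1.2]{Ba} recalled in the introduction. We use only this half of that theorem.

Each $\varphi_i$ is hyperbolic or a parabolic automorphism. So $\sigma_i$ can be taken linear fractional, and $\varphi_i$ is admissible. A hyperbolic $\varphi_i$ which shares its attractive fixed point with a parabolic $\varphi_j$ is not an automorphism. It maps $\TT\setminus\{\alpha_i\}$ into $\DD$, hence it enters the disc.

It remains to check that $\rho(z_{i,n},z_{j,n})\to+\infty$ for $i\neq j$. This is clear if $\alpha_i\neq\alpha_j$, or if $\varphi_i'(\alpha_i)\neq\varphi_j'(\alpha_j)$. In the only other case, the maps are distinct parabolic automorphisms with the same fixed point, so $w_{i,n}=1+\ii nt_i$ and $w_{j,n}=1+\ii nt_j$ with $t_i\neq t_j$. Theorem \ref{thm:hardy} applies.
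\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F. Bayart, \emph{Disjoint frequent hypercyclicity of composition operators}, Adv. Math. 418 (2023), 108945; arXiv:2211.13048.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Math. 179, Cambridge University Press, 2009.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{Ber} L. Bernal-Gonz\'alez, \emph{Disjoint hypercyclic operators}, Studia Math. 182 (2007), 113--131.

\bibitem{BCJP} L. Bernal-Gonz\'alez, M. C. Calder\'on-Moreno, A. Jung and J. A. Prado-Bassas, \emph{Subspaces of frequently hypercyclic functions for sequences of composition operators}, arXiv:1712.06339.

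\bibitem{BP} J. B\`es and A. Peris, \emph{Disjointness in hypercyclicity}, J. Math. Anal. Appl. 336 (2007), 297--315.

\bibitem{BS} P. S. Bourdon and J. H. Shapiro, \emph{Cyclic phenomena for composition operators}, Mem. Amer. Math. Soc. 125 (1997), no. 596.

\bibitem{Co} C. C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. 265 (1981), 69--95.

\bibitem{GKP} A. Gir\~ao, T. Kittipassorn and K. Popielarz, \emph{Generalised majority colourings of digraphs}, arXiv:1701.03780.

\bibitem{Kh} S. V. Khrushchev, \emph{The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst. Steklov. 130 (1978), 124--195.

\bibitem{KS} F. Knox and R. \v{S}\'amal, \emph{Linear bound for majority colourings of digraphs}, arXiv:1701.05715.

\bibitem{MMP} \"O. Martin, Q. Menet and Y. Puig, \emph{Disjoint frequently hypercyclic pseudo-shifts}, arXiv:2106.01409.

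\bibitem{MPS} \"O. Martin, D. Papathanasiou and S. \c{S}ahin, \emph{Disjointly universal inner functions}, arXiv:2606.19225.

\bibitem{MP} \"O. Martin and Y. Puig, \emph{Existence of disjoint frequently hypercyclic operators which fail to be disjoint weakly mixing}, arXiv:2102.11961.

\bibitem{Po} Ch. Pommerenke, \emph{On the iteration of analytic functions in a halfplane, I}, J. London Math. Soc. (2) 19 (1979), 439--447.

\bibitem{Wa} S. E. Warschawski, \emph{On conformal mapping of infinite strips}, Trans. Amer. Math. Soc. 51 (1942), 280--335.

\end{thebibliography}

\end{document}
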